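# The Neumann problem for Hessian equations without barriers or a gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ma and Qiu on the classical solvability of $\sigma_k(D^2u)=f$, $u_\nu=-u+\varphi$ in uniformly convex domains. Earlier proofs combine a gradient estimate, a reduction to the double normal derivative, and a barrier construction. We add one term, which vanishes on the boundary, to the test function used for the reduction. That function then bounds the whole Hessian. The bound is linear in the $C^1$ norm of the solution, so no gradient estimate is needed either.

## 1. Introduction

Throughout, $n\ge2$, $1\le k\le n$, and $\Omega\subset\mathbb R^n$ is a bounded, uniformly convex $C^4$ domain with outer unit normal $\nu$. For a symmetric matrix $H$, let $\sigma_j(H)$ be the $j$-th elementary symmetric function of its eigenvalues and $|H|$ its operator norm. Put
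$$\Gamma_k=\{H:\sigma_1(H)>0,\dots,\sigma_k(H)>0\}.$$
A function $u\in C^2(\overline\Omega)$ is *admissible* if $D^2u\in\Gamma_k$ on $\overline\Omega$. Norms of functions are taken over $\overline\Omega$.

**Theorem 1 (Ma–Qiu [MQ]).** *Let $f\in C^2(\overline\Omega)$ be positive and let $\varphi\in C^3(\overline\Omega)$. Then the problem*
$$\sigma_k(D^2u)=f\ \text{ in }\Omega,\qquad u_\nu=-u+\varphi\ \text{ on }\partial\Omega$$
*has a unique admissible solution. It belongs to $C^{3,\alpha}(\overline\Omega)$ for every $\alpha\in(0,1)$.*

### Previous work

The case $k=1$ is classical, and $k=n$ is due to Lions, Trudinger and Urbas [LTU]. Trudinger [T] treated balls and conjectured the general result. After an elementary bound for $|u|$, the proof of Ma and Qiu has three parts.

- **(a)** A gradient estimate, which combines the Chou–Wang interior estimate with an argument in a boundary strip.
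- **(b)** The reduction $\sup_\Omega|D^2u|\le C(1+\sup_{\partial\Omega}|u_{\nu\nu}|)$, following [LTU].
- **(c)** A bound for $u_{\nu\nu}$ from two barriers in a boundary strip. One of them needs a four-case analysis of the eigenvalues.

Chen and Zhang [CZ] extended this scheme to Hessian quotients. Other arguments apply when the coefficient of $u$ in the boundary condition is large [JT], when the boundary is umbilic [GX], or when $(n,k)=(3,2)$ [QZ].

The simplest treatment of the general case that I know is contained in Lemmas 2.1 and 2.2 of Lyu's recent paper [L], which goes on to prove existence for much rougher data. Lyu obtains (a) by a two-point maximum argument of Ishii–Lions type. In (c) he needs only one barrier, and he replaces the case analysis by a short algebraic inequality. His argument still has all three parts.

### What is new

We remove (a) and (c). The second derivative estimate becomes the study of one function at one maximum point. There are two ideas.

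1. **An extra term replaces the barriers.** Let $w$ extend $u_\nu+u-\varphi$ into $\Omega$, so that $w=0$ on $\partial\Omega$. We subtract $Aw\,(\xi\cdot\nu)^2$, with $A$ large, from the test function $u_{\xi\xi}+\cdots$ of (b). This term is harmless in the interior and for tangential $\xi$. If the maximum occurs at $\xi=\nu$, it forces $u_{\nu\nu\nu}\ge(A-C)u_{\nu\nu}$ there. The once-differentiated equation, evaluated at that point, rules this out.

2. **Homogeneity replaces the gradient estimate.** The argument uses no lower bound for $f$, so it can be applied after dividing $u$ by any positive constant. The Hessian bound is therefore linear in $\|u\|_{C^1}$, and interpolation absorbs that norm, as in linear Schauder theory.

Write $F=\sigma_k^{1/k}$ and $\psi=f^{1/k}$. The problem becomes
$$F(D^2u)=\psi\ \text{ in }\Omega,\qquad u_\nu+u=\varphi\ \text{ on }\partial\Omega. \tag{1}$$
We obtain the following estimate. Its constant, unlike the one in [MQ], does not depend on $\min f$.

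**Theorem 2.** *Let $u\in C^4(\Omega)\cap C^3(\overline\Omega)$ be an admissible solution of (1), with $\psi\in C^2(\overline\Omega)$ and $\varphi\in C^3(\overline\Omega)$. Then*
$$\|u\|_{C^2}\le C(n,\Omega)\big(\|\psi\|_{C^2}+\|\varphi\|_{C^3}\big).$$

Sections 2–4 prove Theorem 2. Section 5 deduces Theorem 1 by the usual continuity method, using the same uniformly elliptic theory as [MQ].

Several ingredients are borrowed. Apart from the new term, the test function is essentially that of [LTU] and [MQ], as is the treatment of tangential directions. Lemma 3 is Lyu's inequality [L, (2.6)], and we include its short proof. Controlling $u_{\nu\nu\nu}$ at a boundary point through the differentiated equation is an idea from work on umbilic boundaries in conformal geometry [C, JLL].

## 2. The linearized operator

We use the following basic facts [CNS, W]. The set $\Gamma_k$ is an open convex cone, and $\sigma_k=0$ on its boundary. On $\Gamma_k$ the function $F$ is concave and homogeneous of degree one. At the eigenvalues $\lambda$ of a matrix in $\Gamma_k$,
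$$s_i:=\frac{\partial\sigma_k}{\partial\lambda_i}>0,\qquad s_{ij}:=\frac{\partial^2\sigma_k}{\partial\lambda_i\partial\lambda_j}\ge0 .$$
If $H\in\Gamma_k$ is diagonal, then $F'(H)$ is a positive multiple of $\operatorname{diag}(s_1,\dots,s_n)$. Concavity and homogeneity give
$$F(X)\le\operatorname{tr}\big(F'(H)X\big)\quad\text{for }X,H\in\Gamma_k,\quad\text{with equality if }X=H. \tag{2}$$

Let $u$ be as in Theorem 2. Summing over repeated indices, set
$$(a^{ij})=F'(D^2u),\qquad L=a^{ij}\partial_i\partial_j,\qquad T=\operatorname{tr}(a^{ij}),\qquad E=a^{ij}u_{il}u_{jl}.$$
The matrix $(a^{ij})$ is positive definite on $\overline\Omega$, and (2) gives $T\ge F(I)\ge1$. Homogeneity, differentiation of (1), and concavity give
$$Lu=\psi,\qquad Lu_l=\psi_l,\qquad Lu_{\xi\xi}\ge\psi_{\xi\xi} \tag{3}$$
in $\Omega$, for every constant vector $\xi$. The two equalities hold on $\overline\Omega$ by continuity.

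**Lemma 3.** *For every unit vector $e$ we have $E\le 5n\,|D^2u|^2\,a^{ij}e_ie_j$.*

*Proof.* Diagonalize $D^2u$ at the given point and put $m=\max_i|\lambda_i|$. It suffices to show that $\sum_i\lambda_i^2s_i\le5nm^2s_j$ for each fixed $j$. Since $\sigma_k$ is symmetric and affine in each variable,
$$s_i=s_j+(\lambda_j-\lambda_i)s_{ij}\qquad\text{for each }i. \tag{4}$$
Multiply (4) by $\lambda_i$ and sum over $i$. Euler's identities $\sum_i\lambda_is_i=k\sigma_k$ and $\sum_i\lambda_is_{ij}=(k-1)s_j$ give
$$\sum_i\lambda_i^2s_{ij}=\big(\sigma_1+(k-1)\lambda_j\big)s_j-k\sigma_k\le2nm\,s_j .$$
Now multiply (4) by $\lambda_i^2$ and sum over $i$:
$$\sum_i\lambda_i^2s_i\le nm^2s_j+2m\sum_i\lambda_i^2s_{ij}\le5nm^2s_j.\qquad\blacksquare$$

## 3. The Hessian bound

**Proposition 4.** *In the setting of Theorem 2, suppose that $\|u\|_{C^1}$, $\|\psi\|_{C^2}$ and $\|\varphi\|_{C^3}$ are at most $1$. Then $|D^2u|\le C(n,\Omega)$ on $\overline\Omega$.*

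*Proof.* Let $d$ be the distance to $\partial\Omega$. Fix $h\in C^4(\overline\Omega)$ equal to $-d+d^2$ near $\partial\Omega$. On $\partial\Omega$, the eigenvalues of $D^2h$ are $2$ and the principal curvatures [GT, Lemmas 14.16 and 14.17]. So for some $\theta=\theta(\Omega)>0$,
$$h=0,\qquad Dh=\nu,\qquad D^2h\ge\theta I\qquad\text{on }\partial\Omega .$$
Put
$$w=Dh\cdot Du+u-\varphi,\qquad b=D\varphi-Du-D^2h\,Du .$$
Both are bounded in terms of $n$ and $\Omega$, and
$$w=0\ \text{ on }\partial\Omega,\qquad Dw=D^2u\,Dh-b\ \text{ on }\overline\Omega. \tag{5}$$
For constants $K\ge A\ge1$, define the symmetric matrix
$$W=D^2u-b\otimes Dh-Dh\otimes b-Aw\,Dh\otimes Dh$$
and the test function
$$v(x,\xi)=W\xi\cdot\xi+\frac1{4n}|Du|^2+K|x|^2,\qquad x\in\overline\Omega,\quad|\xi|=1 .$$
Step 1 fixes $K$ in terms of $A$, and Step 4 fixes $A$. **All constants $C$, $C_1$, $C_2$, and those implied by $O(\cdot)$, depend only on $n$ and $\Omega$, and not on $A$ or $K$.**

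**Step 1. The maximum is on the boundary.** Fix $\xi$. Then
$$W\xi\cdot\xi=u_{\xi\xi}-2h_\xi\,b\cdot\xi-Ah_\xi^2w .$$
Each of $w$, $h_\xi\,b\cdot\xi$ and $h_\xi^2w$ has the form $z=p^lu_l+qu+r$, where $p^l,q,r$ are functions of $x$ with $C^2$ norm at most $C$. By (3),
$$Lz=p^l\psi_l+q\psi+2a^{ij}p^l_iu_{lj}+a^{ij}\big(p^l_{ij}u_l+2q_iu_j+q_{ij}u+r_{ij}\big).$$
The Cauchy–Schwarz inequality and $T\ge1$ give
$$|Lz|\le C\big(T+\sqrt{TE}\big)\qquad\text{on }\overline\Omega. \tag{6}$$
Also $L|Du|^2=2E+2Du\cdot D\psi$. Hence, in $\Omega$,
$$Lv\ge\frac E{2n}+2KT-CA\big(T+\sqrt{TE}\big)\ge(2K-C_1A^2)\,T,$$
with $C_1\ge1$. Take $K=C_1A^2$. Then $Lv>0$, so $v$ attains its maximum over $\overline\Omega\times S^{n-1}$ at a pair $(x_0,\xi)$ with $x_0\in\partial\Omega$.

Let $\Lambda$ be the largest eigenvalue of $W(x_0)$. We may take $\xi$ to be any unit eigenvector for $\Lambda$. By maximality, $D^2u\le(\Lambda+CK)I$ on $\overline\Omega$. Since $\Delta u>0$, we also have
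$$|D^2u|\le(n-1)\lambda_{\max}(D^2u). \tag{7}$$
It therefore suffices to bound $\Lambda$ from above. We assume that
$$\Lambda\ge BK, \tag{8}$$
where $B=B(n,\Omega)\ge1$ is sufficiently large, and derive a contradiction.

**Step 2. Relations at $x_0$.** From now on everything is evaluated at $x_0$. Rotate coordinates so that $\nu=e_n$. By (5), $Dw=w_ne_n$ and $D^2u\,e_n=b+w_ne_n$. Hence
$$We_n=(w_n-b\cdot e_n)\,e_n. \tag{9}$$
Thus $W$ preserves the normal line and the tangent space. After rotating the tangential axes, we may assume that **either $\xi=e_1$ or $\xi=e_n$.**

Since $w(x_0)=0$, we have $W=D^2u+O(1)$. Together with (7)–(9), this gives
$$D^2u\,\xi=\Lambda\xi+O(1),\qquad |D^2u|\le n\Lambda,\qquad w_n\le\Lambda+C\le2\Lambda. \tag{10}$$

At the maximum, $v_i=0$ for $i<n$ and $v_n\ge0$. Differentiating $v$ in $x$, and using $w=0$ and $h_\xi=\xi_n$, we find
$$Dv=Du_{\xi\xi}-2\xi_nD(b\cdot\xi)-A\xi_n^2w_ne_n+\frac1{2n}D^2u\,Du+O(K). \tag{11}$$

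Finally, the function $w-w_n(x_0)h$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. Its Hessian $Z$ at $x_0$ therefore satisfies
$$Z_{ij}=0\qquad\text{for }i,j<n. \tag{12}$$
By the definition of $w$, for all $i,j$,
$$Z_{ij}=u_{ijn}+h_{il}u_{lj}+h_{jl}u_{li}+u_{ij}-w_nh_{ij}+O(1). \tag{13}$$

**Step 3. The case $\xi=e_1$.** By (10) and (11),
$$0\le v_n\le u_{11n}+\tfrac12\Lambda+CK .$$
By (10), (12), (13) and $h_{11}\ge0$,
$$0=Z_{11}=u_{11n}+h_{11}(2\Lambda-w_n)+\Lambda+O(1)\ge u_{11n}+\Lambda-C .$$
Together these give $\Lambda\le CK$, which contradicts (8) for $B$ large.

**Step 4. The case $\xi=e_n$.** Now $w_n=\Lambda+O(1)$ by (9). Moreover $Db=O(\Lambda)$ by (10), and $A\le K\le\Lambda$. So (13) and (11) give
$$Z_{in}=u_{nni}+O(\Lambda)=v_i+A\Lambda\,\delta_{in}+O(\Lambda)\qquad(1\le i\le n).$$
Thus $Z_{in}=O(\Lambda)$ for $i<n$, while $Z_{nn}\ge(A-C)\Lambda$. Positivity of $(a^{ij})$ implies $|a^{in}|\le\sqrt{Ta^{nn}}$ for every $i$. Using (12), we obtain
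$$a^{ij}Z_{ij}\ge A\Lambda\,a^{nn}-C\Lambda\sqrt{Ta^{nn}}. \tag{14}$$

On the other hand, $\theta T\le Lh\le CT$ at $x_0$. So (6), applied to $w$, gives
$$a^{ij}Z_{ij}=Lw-w_nLh\le C\sqrt{TE}+CT-\theta\Lambda T .$$
Lemma 3 and (10) give $E\le5n^3\Lambda^2a^{nn}$. For $B$ large, (8) gives $CT\le\frac12\theta\Lambda T$. Hence
$$a^{ij}Z_{ij}\le C\Lambda\sqrt{Ta^{nn}}-\tfrac12\theta\Lambda T. \tag{15}$$

Comparing (14) with (15) and dividing by $\Lambda$, we get
$$A\,a^{nn}+\tfrac12\theta\,T\le C_2\sqrt{Ta^{nn}} .$$
The left side is at least $\sqrt{2A\theta}\,\sqrt{Ta^{nn}}$, so $2A\theta\le C_2^2$. Since $C_2$ does not depend on $A$, we may take $A=1+C_2^2/\theta$ from the start, and this is a contradiction.

Thus $\Lambda<BK$, where $B$ and $K$ now depend only on $n$ and $\Omega$. $\blacksquare$

## 4. Proof of Theorem 2

Put $N=\|\psi\|_{C^2}+\|\varphi\|_{C^3}>0$. Problem (1) and admissibility are preserved when $u$, $\psi$ and $\varphi$ are all divided by the same positive number. Divide by $\|u\|_{C^1}+N$ and apply Proposition 4. This gives
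$$\|u\|_{C^2}\le C\big(\|u\|_{C^1}+N\big).$$
By the interpolation inequality $\|u\|_{C^1}\le\varepsilon\|u\|_{C^2}+C_\varepsilon\|u\|_{C^0}$ [GT, Lemma 6.35],
$$\|u\|_{C^2}\le C\big(\|u\|_{C^0}+N\big).$$

It remains to bound $|u|$, which we do as in [T, MQ]. Since $\Delta u>0$, the maximum of $u$ is attained on $\partial\Omega$. At that point $u_\nu\ge0$, so $u\le\varphi\le N$.

Since $L(u-N|x|^2)=\psi-2NT<0$, the minimum of $u-N|x|^2$ is attained at some $y\in\partial\Omega$. There $u_\nu\le2N\,y\cdot\nu$, so $u(y)=\varphi(y)-u_\nu(y)\ge-CN$. Hence $u\ge u(y)-N|y|^2\ge-CN$ on $\overline\Omega$. $\blacksquare$

## 5. Proof of Theorem 1

We use three standard facts about uniformly elliptic problems.

**(S1) Linear theory** [GT, Theorems 6.30 and 6.31]. If $(a^{ij})\in C^\alpha(\overline\Omega)$ is positive definite on $\overline\Omega$, then $z\mapsto(a^{ij}z_{ij},\,z_\nu+z)$ is an isomorphism from $C^{2,\alpha}(\overline\Omega)$ onto $C^\alpha(\overline\Omega)\times C^{1,\alpha}(\partial\Omega)$.

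**(S2) The Evans–Krylov estimate up to the boundary** ([LT]; see [LZ] for nonsmooth operators). Let $G$ be concave and uniformly elliptic on the space of symmetric matrices, with $G(0)=0$. Suppose that $u\in C^2(\overline\Omega)$ satisfies $G(D^2u)=\psi$ in $\Omega$ and $u_\nu=g$ on $\partial\Omega$. Then
$$\|u\|_{C^{2,\beta}}\le C\big(\|u\|_{C^0}+\|\psi\|_{C^1}+\|g\|_{C^2}\big),$$
where $\beta\in(0,1)$ and $C$ depend only on $n$, $\Omega$ and the ellipticity constants.

**(S3) Schauder regularity.** Let $\psi\in C^2(\overline\Omega)$ and $\varphi\in C^3(\overline\Omega)$. An admissible solution of (1) in $C^{2,\beta}(\overline\Omega)$, for some $\beta\in(0,1)$, lies in $C^{3,\alpha}(\overline\Omega)$ for every $\alpha<1$. It is smooth in $\Omega$ if $\psi$ is.

The interior part of (S3) is [GT, Lemma 17.16]. At the boundary, flatten $\partial\Omega$ by a $C^4$ map, apply the linear estimates of [GT, §6.7] to tangential difference quotients, and solve the equation for the remaining second derivative. This gives $u\in C^{3,\beta}(\overline\Omega)$, and the argument can then be repeated with any $\alpha<1$ in place of $\beta$.

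**Uniqueness.** Since $\Gamma_k$ is convex, the difference $z$ of two admissible solutions satisfies a linear elliptic equation $\bar a^{ij}z_{ij}=0$, with $z_\nu+z=0$ on $\partial\Omega$. Its maximum is attained at a boundary point, where $z=-z_\nu\le0$. The same applies to $-z$, so $z=0$.

**Compactness.** Consider admissible solutions $u_j\in C^3(\overline\Omega)$ of (1) with data $(\psi_j,\varphi_j)$ converging to $(\psi,\varphi)$ in $C^2(\overline\Omega)\times C^3(\overline\Omega)$. Suppose that each $\psi_j$ is smooth and that $\psi>0$ on $\overline\Omega$.

By (S3), Theorem 2 applies, so the $u_j$ are bounded in $C^2(\overline\Omega)$. Since $\sigma_k=0$ on $\partial\Gamma_k$, their Hessians lie in a fixed compact set $Q\subset\Gamma_k$. The operator
$$G(X)=\min_{H\in Q}\operatorname{tr}\big(F'(H)X\big)$$
is concave and uniformly elliptic, and it equals $F$ on $Q$ by (2). Now (S2), with $g=\varphi_j-u_j$, bounds the $u_j$ in $C^{2,\beta}(\overline\Omega)$. A subsequence converges in $C^2(\overline\Omega)$ to an admissible $C^{2,\beta}$ solution with data $(\psi,\varphi)$. By (S3), this solution lies in $C^{3,\alpha}(\overline\Omega)$ for every $\alpha<1$.

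**Existence.** First let $\psi=f^{1/k}$ be smooth on $\overline\Omega$. The function $|x|^2/2$ solves (1) with the data
$$\psi_0=F(I),\qquad\varphi_0=x\cdot Dh+|x|^2/2\in C^3(\overline\Omega).$$
Let $J$ be the set of $t\in[0,1]$ for which (1), with data $(1-t)(\psi_0,\varphi_0)+t(\psi,\varphi)$, has an admissible solution in $C^3(\overline\Omega)$. Then $0\in J$. The set $J$ is open by (S1), the implicit function theorem in $C^{2,1/2}(\overline\Omega)$, and (S3). It is closed by the compactness just proved. Hence $1\in J$.

For general positive $f\in C^2(\overline\Omega)$, approximate $\psi=f^{1/k}$ in $C^2(\overline\Omega)$ by smooth positive functions and apply compactness once more. $\blacksquare$
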